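\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fI}{\mathfrak I}
\newcommand{\blam}{\boldsymbol\lambda}
\newcommand{\ba}{\mathbf a}
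\newcommand{\bE}{\mathbf E}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

\title[The $\mu$-invariants of all cyclotomic derivatives]{On the $\mu$-invariants of all cyclotomic derivatives of the Katz $p$-adic L-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a self-dual Hecke character of a CM field and an odd ordinary prime $p$, we determine the anticyclotomic $\mu$-invariant of the cyclotomic derivative of every order of the Katz $p$-adic L-function. There is no hypothesis on the root number, the class number or the discriminant. The formula follows from a description, valid also for $p=2$, of the closed submodule of the cyclotomic Iwasawa algebra spanned by the coefficients of the $p$-adic L-function. As an application, the derivatives allowed by the functional equation are linearly independent, and remain so modulo $p$ from an explicit order onwards.
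\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $p$-adic L-function in several variables can be expanded along one of them, and each Taylor coefficient is then an Iwasawa function of the others. For the Katz $p$-adic L-function of a self-dual character, expanded in the cyclotomic direction, the functional equation kills every second coefficient. The $\mu$-invariant of the first surviving coefficient was found by Hida \cite{Hi} and Hsieh \cite{Hs1} for root number $+1$, and by Burungale \cite{Bu} for root number $-1$. In this article we find the $\mu$-invariants of all the coefficients, and we remove the hypotheses on the class number and the discriminant.

We begin with the setting. Let $F$ be a totally real field of degree $d$, with ring of integers $O$, different $\fd$ and discriminant $D_F$. Let $K$ be a totally imaginary quadratic extension of $F$, and $p$ a prime satisfying
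\begin{equation}\tag{ord}
\text{all primes of $F$ above $p$ split in $K$.}
\end{equation}
Fix embeddings of $\overline\Q$ in $\C$ and $\C_p$ and a $p$-adic CM type $\Sigma$. Let $\Sigma_p$ be the set of $p$-adic places induced by $\Sigma$. Let $\Gamma^+$ and $\Gamma^-$ be the Galois groups of the cyclotomic $\Z_p$-extension and the anticyclotomic $\Z_p^d$-extension of $K$. Let $\cW$ be the ring of integers of a sufficiently large finite extension of $\widehat\Q_p^{\rm ur}$, with maximal ideal $\fm$ and residue field $k=\overline{\mathbf F}_p$. Choose a generator $\gamma$ of $\Gamma^+$ and put
\[\Lambda=\cW\ps{\Gamma^+}=\cW\ps S,\qquad S=\gamma-1.\]
Let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$.

Let $\lambda$ be a self-dual Hecke character of $K$ of infinity type $\Sigma$. Thus $\lambda_\infty(z)=z^\Sigma$ and $\lambda|_{\A_F^\times}=\eta|\cdot|$, where $\eta$ is the quadratic character of $K/F$. (Self-duality excludes the other multiples of $\Sigma$.) Let $\epsilon=\pm1$ be its root number. Write its prime-to-$p$ conductor as $\fC=\fC^+\fC^-$, the factors being supported at split and non-split primes respectively. The Katz $p$-adic L-function $L=L_{\Sigma,\lambda}\in\Lambda\ps{\Gamma^-}$ is the measure such that, for all finite order characters $\phi$ of $\Gamma^+$ and $\nu$ of $\Gamma^-$, and $\chi=\lambda\phi\nu$,
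\begin{equation}\label{interp}
\int\phi\nu\,dL=\Omega_p\,\frac{e_p(\chi)L^{(p)}(0,\chi)}{\sqrt{D_F}\;\Omega_\infty},
\qquad e_p(\chi)=\prod_{w\in\Sigma_p}G(1,\chi_w^{-1},\psi_w^\circ).
\end{equation}
Here $G(s,\chi_w,\psi)=\varepsilon(s,\chi_w,\psi)L(1-s,\chi_w^{-1})/L(s,\chi_w)$ is Tate's gamma factor and $\psi_w^\circ$ has conductor $O_{K_w}$. The constants $\Omega_\infty\in\C^\times$ and $\Omega_p\in\cW^\times$ are the products over $\Sigma$ of Katz's CM periods. Up to a unit constant and a group element, $L$ is the measure of \cite{Ka1,HT} divided by $[O_K^\times:O^\times]$. This index is prime to $p$ if $p\nmid 2D_F$. The integrality of $L$ in general is part of Theorem \ref{reduction}. The functional equation (Lemma \ref{FElem}) reads
\begin{equation}\label{FE}
L=\epsilon\,g_\lambda L^\iota\qquad\text{for an explicit }g_\lambda\in\Gamma^+.
\end{equation}

We also allow smaller towers. For a prime $\fp\mid p$ of $F$, let $\Gamma^-_\fp$ be the maximal torsion-free quotient of $\Gamma^-$ unramified outside $\fp$. Let $\Gamma^\circ$ be any quotient of $\Gamma^-$ through which $\Gamma^-\to\Gamma_\fp^-$ factors, for some $\fp$. Let $\nu_0:\Gamma^-\to\cW^\times$ be a continuous character, and let $L^\circ\in\Lambda\ps{\Gamma^\circ}$ be the image of the measure $\nu_0L$. The main case is $L^\circ=L$. The twist by $\nu_0$ accounts for the self-dual characters of infinity type $\Sigma+\kappa(1-c)$. The $\mu$-invariant of a $\cW$-valued measure is the infimum of the valuations of its values, where $v_p(p)=1$.

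For $v\mid\fC^-$, let $\gamma_v\in\Gamma^+$ be the Frobenius element of the prime of $K$ above $v$. Define
\[
\mu_v=\inf_{z\in K_v^\times}v_p(\lambda_v(z)-1),\qquad p^{n_v}=[\Gamma^+:\gamma_v^{\Z_p}],\qquad \cS=\{v\mid\fC^-:\mu_v>0\}.
\]
For $J\subset\cS$, let $c_n(J)$ be the least valuation of a coefficient of degree at most $n$ of the polynomial $\prod_{v\in J}((1+S)^{p^{n_v}}-1)$. It is infinite when $\#J>n$.

If $p$ is odd, $X=\gamma^{1/2}-\gamma^{-1/2}=S+\cdots$ is a parameter of $\Lambda$ with $X^\iota=-X$. We define the \emph{cyclotomic derivatives} $L^{(n)}\in\cW\ps{\Gamma^\circ}$ by
\[g_\lambda^{-1/2}L^\circ=\sum_{n\ge0}L^{(n)}X^n.\]
By \eqref{FE}, $L^{(n)}=0$ unless $(-1)^n=\epsilon$. Note that $L^{(0)}=L^\circ|_{S=0}$, and that $L^{(1)}=\frac{\partial L^\circ}{\partial S}|_{S=0}$ when $\epsilon=-1$.

\begin{thmA}
Let $p$ be odd. For every $n\geq0$ with $(-1)^n=\epsilon$,
\[
\mu(L^{(n)})=\min_{J\subset\cS}\Big\{c_n(J)+\sum_{v\in\cS\smallsetminus J}\mu_v\Big\}.
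\]
In particular, if $n<p$, then
\[
\mu(L^{(n)})=\min_{J\subset\cS,\ \#J\le n}\Big\{\sum_{v\in J}n_v+\sum_{v\in\cS\smallsetminus J}\mu_v\Big\}.
\]
\end{thmA}

We deduce this from a statement which holds for every $p$ and involves no choice of parameter. Regard $L^\circ$ as a $\Lambda$-valued measure on $\Gamma^\circ$, and let $\cM\subset\Lambda$ be the closed $\cW$-submodule spanned by its values. For any continuous linear form $\xi:\Lambda\to\cW$, the $\mu$-invariant of $\xi(L^\circ)$ is the valuation of the ideal $\xi(\cM)$. So $\cM$ determines the $\mu$-invariant of every linear combination of cyclotomic derivatives, taken at any points and in any coordinate.

For $v\in\cS$, choose $\pi_v\in\cW$ of valuation $\mu_v$ and put
\[
e_v^-=1-\gamma_v,\qquad e_v^+=\begin{cases}\pi_v&\text{if $v$ is inert,}\\ 1+\gamma_v&\text{if $v$ is ramified.}\end{cases}
\]
The ramified case occurs only for $p=2$. Let $\fI\subset\Lambda$ be the ideal generated by the elements
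\[
e_J=(1-\gamma^2)^{i_J}\prod_{v\in J}e_v^-\prod_{v\in\cS\smallsetminus J}e_v^+\qquad(J\subset\cS),
\]
where $i_J\in\{0,1\}$ is defined by $(-1)^{i_J+\#J}=\epsilon$.

\begin{thmB}
For every prime $p$ satisfying {\rm(ord)}, we have $\Lambda\cM=\fI$ and
\[\cM=\{f\in\fI:\ f=\epsilon\,g_\lambda f^\iota\}.\]
\end{thmB}

In other words, the congruences at the primes in $\cS$ and the functional equation are the only linear constraints on the coefficients of $L$. For the first derivative this gives the following.

\begin{corC}
Let $\epsilon=-1$ and $\mu_\lambda=\sum_{v\in\cS}\mu_v$. For every prime $p$ satisfying {\rm(ord)},
\[
\mu\Big(\frac{\partial L^\circ}{\partial S}\Big|_{S=0}\Big)=\mu_\lambda+\min\big(\{v_p(2)\}\cup\{n_v-\mu_v:v\in\cS\}\big).
\]
\end{corC}

For $L^\circ=L$ and $p\nmid 2D_Fh_K/h_F$, Corollary C is \cite[Thm.~A]{Bu}. The case $n=0$, $L^\circ=L$, $p\nmid 2D_F$ of Theorem A is \cite[Thm.~A]{Hs1}, which extends results of Finis \cite{Fi} and Hida \cite{Hi}. For $p\nmid 2D_F$, Burungale and Hida \cite{BH} carried these results over from $\Gamma^-$ to $\Gamma_\fp^-$. Under the same condition, Burungale and Hsieh \cite{BHs} proved that $\mu(L)=0$, so that some derivative is non-zero modulo $\fm$. The introduction of \cite{Bu} points out that its method bears on the non-triviality of certain higher derivatives. We know of no earlier formula for their $\mu$-invariants, and of no earlier description of $\cM$.

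The proof starts from Hida's strategy \cite{Hi}. On a small open set, $L^\circ$ is a sum of Serre--Tate expansions of Eisenstein series, and a linear independence theorem modulo $p$ prevents cancellation. We apply this to $\xi(L^\circ)$ for every $\xi$, using a $\Lambda$-adic form of Hsieh's toric Eisenstein series \cite{Hs1}. It follows that $\cM$ is spanned by the Fourier coefficients of these series. Since we work on one small coset at a time, the class number plays no role. The independence theorems of \cite{Hi,BH} and the construction of \cite{Hs1} assume $p\nmid2D_F$, so we give proofs of both in the generality needed.

It remains to find the span of the Fourier coefficients, and we do so without differentiating any of them. Each is a product of local Whittaker integrals. The primes in $\cS$ contribute the $e_v^\pm$, and an auxiliary inert prime, as in \cite{Bu}, contributes $1-\gamma^2$. The main new point is that auxiliary split primes make the span a module over the ring of $\iota$-invariants of $\Lambda$. The functional equation then fixes all signs and group elements, so that no local epsilon dichotomy is needed.

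The article is arranged as follows. In \S2 we relate $\cM$ to Fourier coefficients. In \S3 we prove the results above. In \S4 we apply them to the linear independence of the derivatives and to the zeros of cyclotomic $p$-adic L-functions.

\subsection*{Notation}
For a finite place $v$ of $F$, let $\varpi_v$ be a uniformiser and $q_v$ the order of the residue field. Let $\psi$ be the standard character of $\A_F/F$, with $\psi_\infty(y)=e^{2\pi i\mathrm{Tr}(y)}$. Multiplicative Haar measures give the units volume one. We identify $K_p=K\otimes\Q_p$ with $F_p\times F_p$, the first factor corresponding to $\Sigma_p$, and write $z=(z_1,z_2)$ and $\chi_p=(\chi_1,\chi_2)$. A superscript $(p)$ means away from $p$. The group $\boldsymbol\mu_K$ of roots of unity of $K$ has order $w_K$ and acts on $O_p^\times$ through $\zeta\mapsto\zeta_1$.

For an idele $z$ of $K$, let $[z]\in\Gamma^+$ and $\langle z\rangle\in\Gamma^-$ be its images under the reciprocity map. We put $\blam(z)=\lambda(z)[z]$. We identify $\Gamma^+$ with the Galois group of the cyclotomic $\Z_p$-extension of $F$. If $\Fr_v$ denotes the Frobenius of $v\nmid p$ in the latter, then $[\varpi_v]=\Fr_v^2$. In $\Lambda$ we write $f\sim f'$ if $f\in\cW^\times\Gamma^+f'$. By self-duality, $\fC$ is stable under conjugation and divisible by all primes ramified in $K/F$.

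\section{Cyclotomic derivatives}

In this section we show that $\cM$ is spanned by the Fourier coefficients of a family of Eisenstein series. The prime $p$ is subject only to (ord).

\subsection{Serre--Tate expansions}
We first fix a CM point and recall the standard facts about it. Choose $\vartheta\in K$ such that $\mathrm{Im}\,\sigma(\vartheta)>0$ for $\sigma\in\Sigma$, both $\vartheta_1$ and $\vartheta_2$ lie in $\fd_p^{-1}$, and $\delta=\vartheta_1-\vartheta_2$ generates $\fd_p^{-1}$. In \eqref{interp} we take $\psi^\circ(y)=\psi(\delta y)$. Identify $F^2$ with $K$ by $(b,y)\mapsto b\vartheta+y$. Then $O_p\oplus\fd_p^{-1}=\fd^{-1}O_{K,p}$, and
\[\varsigma(z)=(-z_2/\delta,\ z_1)\]
is an automorphism of $O_p\oplus\fd_p^{-1}$ of determinant one.

For $N\ge4$ prime to $p$, let $Y_N$ be the moduli scheme of principally polarised Hilbert--Blumenthal abelian varieties with symplectic level $N$ structure. Let $I_{N,n}\to Y_N$ be the \'etale scheme of embeddings of $\boldsymbol\mu_{p^n}\otimes\fd^{-1}$. Let $V_N$ be the ring of $p$-adic modular forms over $\cW$, that is, of formal functions on this Igusa tower. The special fibre of $I_{N,n}$ is smooth and irreducible, and the $q$-expansion is injective on each $V_N/\fm^rV_N$. A classical form on $I_{N,n}$ with Fourier coefficients in $\overline\Q\cap\cW$ defines an element of $V_N$. These facts hold for all $p$ (\cite[\S\S4--5]{DR}, \cite[Ch.~I]{Ka1}).

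The abelian variety $A_\vartheta=\C^\Sigma/(O\vartheta+\fd^{-1})$ has complex multiplication by an order of $K$ which is maximal at $p$. It is the canonical lift of its ordinary reduction $A_0$, and $\End_O(A_0)\otimes\Q=K$. We give it level structures by using the coordinates $(b,y)$ away from $p$ and the coordinates $\varsigma$ at $p$. The Igusa structure then has image $A_\vartheta[\Sigma_p^\infty]$, the multiplicative part. We obtain a $\cW$-point $x$ of the Igusa tower, with reduction $\bar x$.

Let $f\in V_N$ come from a classical form of parallel weight one. Choose $h=\left(\begin{smallmatrix}*&*\\c_h&d_h\end{smallmatrix}\right)\in\SL(O\oplus\fd^{-1})$, acting on row vectors, congruent to $1$ modulo $N$ and close to $\varsigma^{-1}$ at $p$. By the definition of the periods \cite[\S5.1]{Ka1},
\begin{equation}\label{value}
f(x)=u_0\,\frac{(2\pi i)^d\,\Omega_p}{D_F\,\Omega_\infty}\cdot\Nm(c_h\vartheta+d_h)^{-1}f(h\vartheta),
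\end{equation}
with $u_0\in\cW^\times$ independent of $f$ and $N$. The factor $D_F$ appears because the periods are attached to the lattice $O_K$. Indeed, a prime-to-$p$ isogeny $A_\vartheta\to\C^\Sigma/O_K$ is given by an element of $F$ generating $\fd_p$, and the norm of this element is $D_F$ up to a $p$-adic unit.

The Igusa structure and the polarisation identify $T_pA_0(k)\otimes_{O_p}T_pA_0^t(k)$ with $O_p$. By Serre--Tate theory \cite[Thm.~2.1]{Ka2}, the completed local ring of $Y_N$ at $\bar x$ is then $\cW\ps{O_p}$. Thus the expansion of $f\in V_N$ at $x$ is a measure $m_f$ on $O_p$ of total mass $f(x)$. For $f=\sum a_\beta q^\beta$ and a continuous function $\varphi:O_p\to\cW$, we have
\begin{equation}\label{theta}
\varphi*f:=\sum\varphi(\beta)a_\beta q^\beta\in V_N,\qquad m_{\varphi*f}=\varphi\,m_f.
\end{equation}
For linear $\varphi$, the operator $\varphi*$ is one of Katz's derivations \cite[\S2.6]{Ka1}, and the second formula is \cite[Thm.~3.7.1]{Ka2}. We fix the sign of the identification with $O_p$ accordingly. The general case follows from Mahler's theorem and the $q$-expansion principle.

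\subsection{Linear independence}
In this subsection we prove the independence statement that we need. For $p\nmid2D_F$, results of this kind are due to Hida \cite[Thm.~3.20]{Hi} and Burungale--Hida \cite{BH}. The use of local rigidity and of the Tate conjecture comes from those papers and from Chai \cite{Ch2}. For a similar use of de Jong's theorem see \cite{Ji}. We rely on the following two results.
\begin{itemize}
\item[(R)] (\cite[Thm.~4.3]{Ch1}) Let a connected reductive group over $\Q_p$ act on the rational cocharacter space of a formal torus over $k$, without trivial subquotient. A reduced irreducible closed formal subscheme which is stable under an open subgroup of the group of $\Q_p$-points is a formal subtorus.
\item[(T)] Let $A,A'$ be abelian varieties over a finitely generated field of characteristic $p$, and let $\ell\ne p$. Then $V_\ell A$ is semisimple and $\Hom(A,A')\otimes\Q_\ell=\Hom_{\Gal}(V_\ell A,V_\ell A')$ (Zarhin, Mori; see \cite[Ch.~XII]{MB}). Moreover $\Hom(A,A')\otimes\Z_p=\Hom(A[p^\infty],A'[p^\infty])$ (\cite[Thm.~2.6]{dJ}).
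\end{itemize}

Let $\bT$ be the torus over $F$ of elements of norm one in $K$. We identify $\bT(F_\fp)$ with $F_\fp^\times$ by $z\mapsto z_1$. Let $Y$ be the ordinary locus of $Y_N\otimes k$. Let $B$ be the henselisation of the local ring of $Y^r$ at $(\bar x,\dots,\bar x)$, so that $\widehat B=k\ps{O_p^r}$.

\begin{thm}\label{indep}
Let $u_1,\dots,u_r\in O_\fp^\times$ satisfy $u_i/u_j\notin\bT(F)$ for $i\ne j$. Let $\Theta:\widehat B\to k\ps{O_\fp}$ be induced by $(y_i)\mapsto\sum_iu_iy_{i,\fp}$. Then $\Theta$ is injective on $B$.
\end{thm}

\begin{proof}
Let $\mathfrak b$ be the kernel of $\Theta|_B$. It is a prime ideal. Suppose that $\mathfrak b\ne0$.

\emph{Step 1: $\mathfrak b$ defines a formal subtorus.} Let $\alpha\in\bT(F)$ be a unit at $p$. It is a prime-to-$p$ quasi-isogeny of $A_0$ preserving the polarisation. The corresponding element of $\SL_2(\A_{F,f}^{(p)})$ acts on the \'etale tower $(Y_N)_N$ and fixes $\bar x$. Hence $\alpha$ acts on the henselian local ring at $\bar x$, and diagonally on $B$. On $\widehat B$ the action is induced by multiplication by $\alpha_1^{\pm2}$ on $O_p^r$, so it preserves $\mathfrak b$. The elements $\alpha_1$ are dense in $O_p^\times$, by weak approximation applied to $\alpha=z/\bar z$. Therefore $\mathfrak b\widehat B$ is stable under the open subgroup of squares in $O_p^\times$.

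Since $B/\mathfrak b$ is an excellent henselian domain, its completion $D=\widehat B/\mathfrak b\widehat B$ is a domain \cite[18.9.2]{EGA}. By (R),
\[D=k\ps{O_p^r/Q}\]
for a saturated $\Z_p$-submodule $Q\ne0$. Being saturated and stable under an open subgroup of $O_p^\times$, it is an $O_p$-submodule. As $\Theta$ factors through $D$,
\begin{equation}\label{Qrel}
\textstyle\sum_iu_iy_{i,\fp}=0\qquad\text{for all }(y_i)\in Q.
\end{equation}

\emph{Step 2: $Q$ is Galois stable.} Let $Z$ be the normalisation of the integral closed subscheme of $Y^r$ defined by the contraction of $\mathfrak b$. Let $\cK$ be its function field and $A_1,\dots,A_r$ the universal abelian schemes on it. As $D$ is normal, there is a dominant map $\mathrm{Spec}\,D\to Z$. By excellence, $\widehat\cK=\mathrm{Frac}\,D$ is separable over $\cK$. Choose separable closures $\cK^s\subset\widehat\cK^s$. For a field $E$ of characteristic $p$, put
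\[H(E)=\varprojlim_nE^\times/E^{\times p^n}=\mathrm{Ext}^1_E(\Q_p/\Z_p,\boldsymbol\mu_{p^\infty}).\]
By separability, $H(\cK^s)\to H(\widehat\cK^s)$ is injective.

Let $T_i$ be the Tate module of the \'etale quotient of $A_i[p^\infty]$. It is free of rank one over $O_p$, with a basis given by the Igusa structure over $D$. Let $\kappa_i$ be its Galois character. The classes of the connected--\'etale extensions give a $\Gal(\cK^s/\cK)$-equivariant homomorphism
\[\mathbf t:\ O_p^r=\bigoplus_iT_i\otimes_{O_p}T_i\longrightarrow H(\cK^s).\]
Over $D$ these classes are the Serre--Tate parameters \cite[Appendix]{Me}. So, up to sign, the composite of $\mathbf t$ with the injection into $H(\widehat\cK^s)$ is
\[O_p^r\to O_p^r/Q\subset 1+\fm_D\to H(\widehat\cK^s).\]
The last arrow is injective. Indeed, an element of $1+\fm_D$ which is a $p^n$-th power in $\widehat\cK^s$ is one in $\widehat\cK$, hence in $D$, and so lies in $1+\fm_D^{p^n}$. Thus $Q=\ker\mathbf t$, and $Q$ is stable under $\Gal(\cK^s/\cK)$ acting through $(\kappa_1^2,\dots,\kappa_r^2)$.

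\emph{Step 3: construction of a homomorphism.} Choose a model $Z_0$ of $Z\to Y^r$ over a finite field, such that the image $z_0$ of the closed point of $D$ is rational. Choose $\fq\mid p$ with $Q\cap O_\fq^r\ne0$, and a non-zero $y\in Q\cap O_\fq^r$ of minimal support.

Suppose first that the support is $\{i\}$. By saturation, $Q$ contains the $i$-th copy of $O_\fq$. Hence the connected--\'etale sequence of $A_i[\fq^\infty]$ splits over $\cK^s$. The splitting is unique, so it descends to the function field of $Z_0$. By (T), the generic fibre of $A_i$ has an $O$-linear endomorphism not lying in $F$. In this case put $j=i$.

Suppose next that the support contains two indices $i\ne j$. For $\sigma\in\Gal(\cK^s/\cK)$, the element $\sigma y-\kappa_i(\sigma)^2y$ of $Q$ has smaller support, and therefore vanishes. So the character $(\kappa_{i,\fq}/\kappa_{j,\fq})^2$ of $\pi_1(Z_0)$ is geometrically trivial. It is also trivial on the Frobenius at $z_0$, where $A_i$ and $A_j$ have the same fibre. Hence $\kappa_{i,\fq}=\kappa_{j,\fq}$ on a connected \'etale cover of $Z_0$ of degree at most two. The map from $\mathrm{Spec}\,D$ lifts to this cover. Let $z$ be a closed point of the cover, with residue field of order $q_z$. The $F$-linear trace of Frobenius on $V_\ell A_{i,z}$ is an element of $F$ whose image in $F_\fq$ is
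\[\kappa_{i,\fq}(\Fr_z)+q_z\,\kappa_{i,\fq}(\Fr_z)^{-1}.\]
The traces for $A_i$ and $A_j$ therefore agree. By Chebotarev's theorem and (T), there is a non-zero $O$-linear homomorphism $A_i\to A_j$ over the function field of the cover.

\emph{Step 4: conclusion.} In both cases the homomorphism $A_i\to A_j$ extends over the normal ring $D$. It specialises to an element $\alpha\in K^\times$, with $\alpha\notin F$ if $i=j$. On $T_pA_0(k)$, the element $\alpha$ acts by $\alpha_2$ and its Rosati adjoint $\bar\alpha$ acts by $\alpha_1$. The Serre--Tate lifting criterion \cite[Thm.~2.1]{Ka2} gives $\alpha_1\mathbf e_i-\alpha_2\mathbf e_j\in Q$, where $(\mathbf e_i)$ is the standard basis of $O_p^r$. By \eqref{Qrel}, $u_j/u_i$ is the image of $\alpha/\bar\alpha\in\bT(F)$. If $i\ne j$, this contradicts the hypothesis. If $i=j$, it contradicts $\alpha\notin F$.
\end{proof}

\subsection{Toric Eisenstein series}
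In this subsection we construct the Eisenstein series, following \cite[Ch.~III]{Ka1} and \cite[\S4]{Hs1}. We keep track of the constants, since some of them are not units when $p\mid2D_F$.

For a Schwartz function $\Phi$ on $F_v^2=K_v$, put
\[\widehat\Phi(b,b')=\int_{F_v}\Phi(b,y)\psi(-b'y)\,dy,\qquad\mathrm{vol}(\fd_v^{-1},dy)=1.\]
For $v\nmid p$, define a $\cW[\Gamma^+]$-valued function on $K_v$ by
\[
\Phi_v=\begin{cases}\one_{O_{K_v}}&v\nmid\fC,\\ \blam^{-1}\one_{O_{K_v}^\times}&v\mid\fC^+,\\ \blam^{-1}\one_{O_{K_v}\smallsetminus\varpi_vO_{K_v}}&v\mid\fC^-.\end{cases}
\]
For $a\in K_v^\times$, put $\Phi_v^a(z)=\blam(a)\Phi_v(az)$. For $\beta\in F_v^\times$, define the Whittaker integral
\[
W_v(\beta,a)=\int_{F_v^\times}\widehat{\Phi_v^a}(t,\beta/t)\,\eta(t)[t]\,d^\times t\ \in\cW[\Gamma^+].
\]
The integrand is $O_v^\times$-invariant and compactly supported, so this is a finite sum. It is locally constant in $\beta$. Since $\blam(t)=\eta(t)|t|[t]$ on $F_v^\times$, it depends only on $a$ modulo $F_v^\times O_{K_v}^\times$.

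Suppose that $v\mid\fC$. Then $\Phi_v$ vanishes near $0$, so
\[h_v(y)=\int_{F_v^\times}\Phi_v^a(t(\vartheta+y))\blam(t)\,d^\times t\]
is a finite sum, locally constant in $y$. We have $|t|^{-1}\widehat{\Phi^a_v}(t,\beta/t)=\int\Phi_v^a(t(\vartheta+y))\psi(-\beta y)\,dy$. Hence, for every Schwartz function $g$ supported in $F_v^\times$,
\begin{equation}\label{fourier}
\int g(\beta)W_v(\beta,a)\,d\beta=\int\widehat g(y)h_v(y)\,dy,\qquad\widehat g(y)=\int g(\beta)\psi(-\beta y)\,d\beta.
\end{equation}
Taking for $g$ the characteristic function of a small ball, we see that $W_v(\beta,a)$ is the integral of $h_v(y)\psi(-\beta y)$ over any large ball around $0$. If $v\mid\fC^-$, then $h_v(y)=\blam^{-1}(\vartheta+y)$. In that case $W_v(\beta,a)=W_v(\beta)$ is independent of $a$.

For $a\in(\A_{K,f}^{(p)})^\times$ and totally positive $\beta\in F$, put
\begin{equation}\label{coeff}
\ba_\beta(a)=[\delta]^{-1}\one_{O_p^\times}(\beta)\,\blam_1(\beta)\prod_{v\nmid p}W_v(\beta,a_v),\qquad\bE_a=\sum_{\beta\gg0}\ba_\beta(a)q^\beta.
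\end{equation}
Here $\delta$ is viewed in $F_p^\times\subset K_p^\times$, and almost all factors equal $1$. By the remarks above, $\bE_a$ does not change when $a$ is multiplied by an idele whose ideal is stable under conjugation. The same is true of $\langle a\rangle$, because $\Gamma^-$ is torsion-free. Let $\cD\subset(\A_{K,f}^{(p)})^\times$ be any set of representatives for the class group $Cl_K$ modulo the classes of such ideals. For $y\in O_p^\times$, write $ay$ for the idele with components $a$ away from $p$ and $(y,1)$ at $p$.

\begin{prop}\label{period}
Let $\xi:\Lambda\to\cW$ be a continuous linear form.
\begin{enumerate}
\item We have $\xi(\bE_a)\in V_N$ for some $N$ depending only on $a$.
\item The measure $m_{\xi(\bE_a)}$ is supported on $O_p^\times$ and invariant under $\boldsymbol\mu_K$.
\item There is $u\in\cW^\times$ such that, for every continuous $\varphi:\Gamma^-\to\cW$,
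\[\sum_{a\in\cD}\int_{O_p^\times}\varphi(\langle ay\rangle)\,dm_{\xi(\bE_a)}(y)=u\,w_K\int_{\Gamma^-}\varphi\,d\xi(L).\]
\end{enumerate}
\end{prop}

\begin{proof}
A form $\xi$ is the same as a continuous function on $\Gamma^+$. By linearity, continuity and the $q$-expansion principle, we may enlarge $\cW$ and suppose that $\xi=\phi$ and $\varphi=\nu$ are finite order characters. Put $\chi=\lambda\phi$.

Let $\Phi$ be a Schwartz function on $\A_{F,f}^2$ with $\Phi(ez)=\Nm(e)\Phi(z)$ for $e\in O^\times$. Hecke's Eisenstein series of weight one is
\[
E(\tau,\Phi)=\frac1{(-2\pi i)^d\sqrt{D_F}}\sum_{(b,y)\in(F^2\smallsetminus0)/O^\times}\frac{\Phi(b,y)}{\Nm(b\tau+y)\,|\Nm(b\tau+y)|^{2s}}\bigg|_{s=0}.
\]
For $h\in\SL_2(F)$ it satisfies $E(h\tau,\Phi)=\Nm(c_h\tau+d_h)E(\tau,\Phi(\,\cdot\,h^{-1}))$. If $\widehat\Phi(b,b')=0$ for all $b,b'\in F$ with $bb'=0$, then Poisson summation in $y$ gives the classical expansion (cf.\ \cite[\S3.2]{Ka1})
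\begin{equation}\label{hecke}
E(\tau,\Phi)=\sum_{\beta\gg0}\ \sum_{b\in F^\times/O^\times}\mathrm{sgn}\,\Nm(b)\,\widehat\Phi(b,\beta/b)\,q^\beta.
\end{equation}

Let $\rho$ be a finite order character of $O_p^\times$. Put
\[
\Phi_p(b,y)=(\chi_2^{-1}\rho\,\one_{O_p^\times})(b)\int_{O_p^\times}(\chi_1\rho)(b')\psi(b'y)\,db',\qquad\mathrm{vol}(O_p,db')=1.
\]
Then $\widehat\Phi_p(b,b')$ equals $\chi_2^{-1}(b)\chi_1(b')\rho(bb')$ on $O_p^\times\times O_p^\times$ and vanishes elsewhere. Let $\Phi^a=\Phi_p\otimes\bigotimes_{v\nmid p}\phi(\Phi_v^{a_v})$. Let $t$ run over prime-to-$p$ ideles representing $Cl_F$. For $b\in F^\times$, the finite part of $\eta\phi$ takes the value $\mathrm{sgn}\,\Nm(b)$. So by \eqref{hecke}, the $\beta$-th coefficient of $\sum_tE(\tau,\Phi^{ta})$ is
\[\int_{\A_{F,f}^\times}\widehat{\Phi^a}(t,\beta/t)\,\eta\phi(t)\,d^\times t.\]
The factor of this integral at $p$ is $(\chi_1\rho\,\one_{O_p^\times})(\beta)$. Hence
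\begin{equation}\label{classical}
\sum_tE(\tau,\Phi^{ta})=\phi([\delta])\cdot\rho*\phi(\bE_a).
\end{equation}
The function $\Phi_p$ is invariant under $(b,y)\mapsto(b,y+bc)$ for $c\in\fd_p^{-1}$. The left side is therefore a form on $I_{N,n}$ for large $n$, with $N$ independent of $\phi$. This proves (1).

Let $\widetilde\Phi^a$ be obtained from $\Phi^a$ on replacing $\Phi_p$ by $\Phi_p\circ\varsigma$, and put
\[P(a)=\sum_{z\in K^\times/O^\times}\widetilde\Phi^a(z)\,z^{-\Sigma}\,\Nm_{K/\Q}(z)^{-s}\Big|_{s=0}.\]
By \eqref{value}, \eqref{theta} and \eqref{classical},
\begin{equation}\label{moment}
\phi([\delta])\int\rho\,dm_{\phi(\bE_a)}=\frac{(-1)^du_0\,\Omega_p}{D_F^{3/2}\,\Omega_\infty}\sum_tP(ta).
\end{equation}
Scaling the argument by $e\in O_{K,p}^\times$ multiplies $\Phi_p\circ\varsigma$ by $\chi_p^{-1}(e)\rho(e_2/e_1)$. If $\alpha\in K^\times$ is a unit at $p$, the substitution $z\mapsto\alpha z$ thus gives
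\begin{equation}\label{Pinv}
P(a\alpha^{(p)})=\rho(\alpha_1/\alpha_2)P(a).
\end{equation}
Write $\zeta\in\boldsymbol\mu_K$ as $\alpha/\bar\alpha$. The ideal $(\alpha)$ is stable under conjugation. By (ord) we can scale $\alpha$ by $F^\times$ to make it a unit at $p$, and then $\bE_{a\alpha^{(p)}}=\bE_a$. By \eqref{moment} and \eqref{Pinv}, the integral $\int\rho\,dm_{\phi(\bE_a)}$ vanishes unless $\rho(\zeta_1)=1$. This proves the invariance in (2). The assertion on the support follows from \eqref{theta}.

For (3), take $\rho=\nu_1|_{O_p^\times}$. By \eqref{Pinv}, $\nu(a)P(a)$ is a function on $Cl_K$. Unfolding gives
\[
\sum_{a\in Cl_K}\nu(a)P(a)=[O_K^\times:O^\times]\int_{\A_{K,f}^\times}\widetilde\Phi^1(z)\,\chi\nu(z)|z|^s\,d^\times z\,\Big|_{s=0}.
\]
The local integral is the Euler factor if $v\nmid p\fC$. It is $1$ if $v\mid\fC$ is unramified in $K$, and it is $2$ at each of the $r_K$ finite primes ramified in $K$. At $p$, Tate's local functional equation gives
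\[(\chi\nu)_2(-\delta)\,(\chi\nu)_1(\delta)\,e_p(\chi\nu)=\lambda_2(-1)\,|\delta|_p\,\phi([\delta])\,e_p(\chi\nu).\]
Here $|\delta|_p=\Nm(\fd_p)$ equals $D_F$ up to a $p$-adic unit.

The left side of (3) is $\#\cD/h_K$ times the same sum taken over $Cl_K$. Comparing \eqref{moment} with \eqref{interp}, we find that it equals
\[u\cdot\frac{\#\cD\cdot h_F}{h_K}\,[O_K^\times:O^\times]\,2^{r_K}\int\phi\nu\,dL,\]
with a unit $u$ independent of $\phi$ and $\nu$. Let $Q_K=[O_K^\times:\boldsymbol\mu_KO^\times]$. Then $[O_K^\times:O^\times]=Q_Kw_K/2$ and $[O^\times:\Nm_{K/F}O_K^\times]=2^d/Q_K$. By Chevalley's formula, the number of classes of conjugation-stable ideals is
\[\frac{h_K}{\#\cD}=\frac{2^{r_K+d-1}h_F}{[O^\times:\Nm_{K/F}O_K^\times]}=2^{r_K-1}Q_Kh_F.\]
The constant above is therefore $uw_K$.
\end{proof}

\subsection{Reduction to Fourier coefficients}
We now combine the last two subsections.

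\begin{thm}\label{reduction}
For every continuous linear form $\xi:\Lambda\to\cW$,
\[\mu(\xi(L^\circ))=\inf_{a,\beta}v_p\big(\xi(\ba_\beta(a))\big).\]
Consequently $\cM$ is the closed $\cW$-span of the $\ba_\beta(a)$, for $a\in(\A_{K,f}^{(p)})^\times$ and $\beta\gg0$.
\end{thm}

\begin{proof}
The group $\boldsymbol\mu_K$ acts freely on $O_p^\times$ and preserves the function $y\mapsto\langle ay\rangle$. Each integral on the left of Proposition \ref{period}(3) is therefore $w_K$ times the integral over a compact open fundamental domain. With the $q$-expansion principle, this gives the inequality $\ge$.

For the reverse inequality we may suppose that $\Gamma^\circ=\Gamma_\fp^-$, since $\mu$ cannot decrease under push-forward. We may also suppose that the infimum is finite. Let it be attained at $a=a_1$ and equal $v_p(c)$, with $c\in\cW$. Choose $\cD$ containing $a_1$. For $a\in\cD$ and a common level $N$, put
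\[f_a=c^{-1}\,\nu_0(\langle a\,\cdot\,\rangle)*\xi(\bE_a)\in V_N.\]
Then $f_{a_1}\not\equiv0\bmod\fm$. Let $m_a$ be the push-forward of $m_{f_a}$ to $O_\fp^\times$. It is $\boldsymbol\mu_K$-invariant.

Let $U$ be the maximal compact subgroup of $\bT(\A_{F,f}^{(\fp)})$, and put $C=\bT(F)\backslash\bT(\A_{F,f})/U$. Map the ideles of $K$ onto $C$ by $z\mapsto z/\bar z$. Every element of $C$ is of the form $ay$, with $a\in\cD$ unique and $y\in O_\fp^\times$ unique modulo $\boldsymbol\mu_K$. By class field theory $\Gamma_\fp^-=C/\Delta$, where $\Delta$ is the finite torsion subgroup of $C$.

Let $H\subset O_\fp^\times$ be a torsion-free open subgroup. It injects into $\Gamma_\fp^-$. Regard functions on $O_\fp$ as functions on $O_p$, and choose $y_1\in O_\fp^\times$ with $\one_{y_1H}*f_{a_1}\not\equiv0\bmod\fm$. Let $a_1y_1,\dots,a_ry_r$ be the distinct elements of the coset $a_1y_1\Delta$, with $a_i\in\cD$ and $y_i\in O_\fp^\times$. For a compact open set $H'\subset H$, Proposition \ref{period} gives
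\begin{equation}\label{coset}
c^{-1}\xi(L^\circ)(a_1y_1H')=\sum_{i=1}^rm_{a_i}(y_iH').
\end{equation}
Put $g_i=\one_{y_iH}*f_{a_i}\bmod\fm$. These are functions on some $I_{N,n}\otimes k$, which is \'etale over $Y$. Hence $g=\sum_i\mathrm{pr}_i^*g_i$ lies in $B$. The reduction of the measure \eqref{coset} on $H$ is $\Theta(g)$, where $\Theta$ is formed with $u_i=y_i^{-1}$.

We check the hypothesis of Theorem \ref{indep}. If $y_i/y_j\in\bT(F)$, then $a_iy_i/(a_jy_j)\in\Delta$ is represented by some $b\in\bT(\A_{F,f})$ with $b_\fp=1$. A power of $b$ lies in $\bT(F)U$. Looking at the $\fp$-component shows that this power lies in $U$. Since $\bT(\A_{F,f}^{(\fp)})/U$ is torsion-free, we get $b\in U$, and so $i=j$.

Suppose that $\mu(\xi(L^\circ))>v_p(c)$. Then $\Theta(g)=0$, so $g=0$. Thus $g_1$ is constant in the completed local ring at $\bar x$, and hence on the irreducible variety $I_{N,n}\otimes k$. But its $q$-expansion is non-zero and has no constant term. This contradiction proves the formula.

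A closed submodule of $\Lambda$ is determined by its images in the rings $(\cW/\fm^r)[\Gamma^+/(\Gamma^+)^{p^r}]$. As $\cW/\fm^r$ is self-injective, each image is cut out by the linear forms vanishing on it. These forms lift to continuous forms $\xi$, so the last assertion follows.
\end{proof}

\section{Proof of Theorems A and B}

In \S3.1 we derive the functional equation, and in \S3.2 we analyse the Fourier coefficients. The two inclusions of Theorem B are proved in \S3.3 and \S3.4. They correspond to the lower and the upper bound for the $\mu$-invariants.

\subsection{Functional equation}

\begin{lm}\label{FElem}
Let $\mathfrak n$ be the product of $\fC$ and the prime-to-$p$ part of the different of $K/\Q$. Then \eqref{FE} holds with $g_\lambda=[\mathfrak n]\,[(\delta,1)]^{-2}$.
\end{lm}

\begin{proof}
Let $\chi=\lambda\phi\nu$ and $\check\chi=\lambda\phi^{-1}\nu$, so that $\check\chi(z)=\chi(\bar z)^{-1}|z|$. The archimedean $L$-factors on the two sides of Hecke's functional equation agree at $s=0$. Hence
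\[L^{(p)}(0,\chi)=\varepsilon^{(p)}(\chi)\prod_{w\mid p}G(0,\chi_w,\psi)\cdot L^{(p)}(0,\check\chi),\]
where $\varepsilon^{(p)}$ is the product of the $\varepsilon$-factors at $s=0$ over all places not above $p$. For $w\in\Sigma_p$ we have
\[G(1,\chi_w^{-1},\psi)\,G(0,\chi_w,\psi)=\lambda_w(-1),\qquad G(0,\chi_{\bar w},\psi)=G(1,\check\chi_w^{-1},\psi).\]
Replacing $\psi$ by $\psi^\circ$ multiplies $G(1,\chi_w^{-1},\psi)$ by $\chi_w^{-1}(\delta)|\delta|_w^{1/2}$. It follows that
\[e_p(\chi)L^{(p)}(0,\chi)=\varepsilon^{(p)}(\chi)\,\lambda_1(-1)\,\phi_1(\delta)^{-2}\,e_p(\check\chi)L^{(p)}(0,\check\chi).\]
As $\phi\nu$ is unramified outside $p$, we have $\varepsilon^{(p)}(\chi)=\phi\nu(\mathfrak n)\varepsilon^{(p)}(\lambda)$. Also $\nu(\mathfrak n)=1$, since $\bar{\mathfrak n}=\mathfrak n$. Finally, the product of the $\varepsilon$-factors of $\lambda$ above $p$ is $\lambda_1(-1)$, so $\varepsilon^{(p)}(\lambda)\lambda_1(-1)=\epsilon$.
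\end{proof}

Call a non-zero $f\in\Lambda$ \emph{symmetric of type} $(\pm,g)$ if $f=\pm gf^\iota$ with $g\in\Gamma^+$. The type is unique and multiplicative. If two of $f$, $f'$ and $ff'$ are symmetric, then so is the third. We call $\pm$ the \emph{sign} of $f$, and the class of $g$ in $\Gamma^+/(\Gamma^+)^2$ its \emph{parity}. The parity is trivial unless $p=2$. Multiplication by $g'\in\Gamma^+$ changes $g$ to $gg'^2$, so sign and parity are invariant under $\sim$. By Lemma \ref{FElem} and Theorem \ref{reduction},
\begin{equation}\label{type}
\text{every non-zero element of $\cM$, and so every non-zero $\ba_\beta(a)$, has type $(\epsilon,g_\lambda)$.}
\end{equation}

\begin{lm}\label{sym}
A symmetric unit has sign $+$ and trivial parity. A symmetric element of sign $-$ and trivial parity is divisible by $1-\gamma^2$.
\end{lm}

\begin{proof}
Evaluate $f=\pm gf^\iota$ at $\gamma=1$ and, if $p=2$, also at $\gamma=-1$. For odd $p$, note that $1+\gamma$ is a unit.
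\end{proof}

\subsection{Whittaker integrals}
The next two lemmas are $\Lambda$-adic forms of computations of Hsieh \cite[\S4.3 and Lemma 6.4]{Hs2}. Call a finite place $v$ \emph{good} if $v\nmid p\fC\fd$ and $O_{K_v}=O_v\vartheta+O_v$. Almost all places are good.

\begin{lm}\label{unram}
\begin{enumerate}
\item If $v$ is good, then $W_v(\beta,1)\sim\sum_{i=0}^{v(\beta)}(\eta(\varpi_v)\Fr_v^2)^i$. If moreover $v$ is split and $v(\beta)=-1$, then $W_v(\beta,(\varpi_v,1))\sim1$.
\item If $v\nmid p$ and $v\notin\cS$, then $W_v(\beta,1)\in\Lambda^\times$ for some $\beta\in F_v^\times$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $v\nmid p\fC$. The lattice $a^{-1}O_{K_v}\subset F_v^2$ has a basis of the form $(b_1,y_1)$, $(0,b_2)$. Then
\[\widehat{\Phi_v^a}(t,\beta/t)=\blam(a)\,\mathrm{vol}(b_2O_v)\,\psi(-\beta y_1/b_1)\]
for $v(b_1)\le v(t)\le v(\beta b_2\fd)$, and it vanishes for other $t$. Hence
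\[W_v(\beta,a)\sim\sum_{i=0}^{v(\beta\fd b_2/b_1)}(\eta(\varpi_v)\Fr_v^2)^i.\]
This gives (2) for such $v$. If $v$ is good, we can take $b_1=b_2=1$ for $a=1$, and $b_1=\varpi_v^{-1}$, $b_2=1$ for $a=(\varpi_v,1)$. This gives (1).

Now let $v\mid\fC$, and suppose that every $W_v(\beta,1)$ lies in the maximal ideal of $\Lambda$. The functions $\widehat g$ in \eqref{fourier}, for $\cW$-valued $g$, are all the $\cW$-valued Schwartz functions of integral zero. So $h_v$ is constant modulo the maximal ideal. If $v$ is split, this is impossible: $h_v(y)$ is a unit for large $y$, and is zero when $\vartheta+y$ is a zero divisor. If $v$ is non-split, then $\lambda(\vartheta+y)\bmod\fm$ is constant. As $\lambda(\vartheta+y)=\lambda(y)$ for large $y$, we get $\lambda\equiv1$ on $F_v^\times$, and the constant is $1$. So $\lambda\equiv1$ on $K_v^\times$, that is, $v\in\cS$.
\end{proof}

\begin{lm}\label{tame}
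Let $v\in\cS$. If $v$ is ramified, then $p=2$ and $\mu_v=1$. In all cases the following hold.
\begin{enumerate}
\item Every non-zero $W_v(\beta)$ is symmetric, and its parity is the class of $\gamma_v$.
\item It lies in $(e_v^-)$ if its sign is $-$, and in $(e_v^+,(1-\gamma^2)e_v^-)$ if its sign is $+$.
\item For each choice of sign there is $\beta$ with $W_v(\beta)\sim e_v^\pm$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $\lambda_v\equiv1\bmod\fm$ and $v\nmid p$, the character $\lambda_v$ is trivial on principal units. Write $O_{K_v}=O_v[\theta]$ and $q=q_v$. After an affine change of $y$ and a rescaling of $\beta$, we have
\[W_v(\beta)\sim W:=\int\blam^{-1}(\theta+y)\,\psi^\circ_v(-\beta y)\,dy.\]
Here the integral is over a large ball, $\psi_v^\circ$ has conductor $O_v$, and now $\mathrm{vol}(O_v)=1$. Let $n=v(\beta)$. The function $\blam^{-1}(\theta+y)$ is invariant under translation by $\varpi_vO_v$, so $W=0$ for $n<-1$.

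\emph{The inert case.} Here $\gamma_v=\Fr_v^2$, so $1-\gamma^2$ divides $e_v^-$. On units, $\lambda_v$ is a non-trivial character of the cyclic group $O_{K_v}^\times/O_v^\times(1+\varpi_vO_{K_v})$ of order $q+1$. The non-identity elements of this group are the $\theta+y$ with $y\in O_v/\varpi_v$. So $\sum_y\lambda^{-1}(\theta+y)=-1$. For $v(y)=-j<0$, we have $\blam^{-1}(\theta+y)=q^{-j}Z^j$ with $Z=-\gamma_v$.

If $n=-1$, then $W=q^{-1}\sum_{y\in O_v/\varpi_v}\lambda^{-1}(\theta+y)\psi_v^\circ(-\beta y)$ lies in $\cW$. By Fourier inversion, these constants generate the same ideal as the differences $\lambda(\theta+y)-\lambda(\theta+y')$. Let $z$ generate the cyclic group. Both $z$ and $z^2$ are non-identity elements, so this ideal is $(\lambda(z)-1)$. It contains $q+1=\sum_{i=0}^q(1-\lambda(z)^i)$, and hence also $\lambda(\varpi_v)-1=-(q+1)/q$. It is therefore $(\pi_v)$. So all these constants lie in $(e_v^+)$, and one of them is $\sim e_v^+$.

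If $n\ge0$, summing over $j$ gives
\[-qW=P_n(Z):=1-(q-1)(Z+\dots+Z^n)+Z^{n+1}.\]
This has type $((-1)^{n+1},\gamma_v^{n+1})$. For even $n$ it is divisible by $P_0(Z)=1+Z=e_v^-$. For odd $n$, the element $Z^{-(n+1)/2}P_n(Z)$ is a polynomial in $Z+Z^{-1}+2\sim(e_v^-)^2$. Its constant term is $\pm P_n(-1)=\pm(q+1)\in(\pi_v)$. This proves the lemma for inert $v$.

\emph{The ramified case.} On $O_v^\times$ we have $\lambda=\eta$, which takes the value $-1$. So $p=2$ and $q$ is odd. Take for $\theta$ a uniformiser with $\theta^2\in F_v$. Then $\blam^{-1}(\theta+y)$ equals $\lambda(\theta)^{-1}\gamma_v^{-1}$ if $v(y)>0$, and $\eta(y)q^{-j}\gamma_v^{2j}$ if $v(y)=-j\le0$. For $n\ge-1$, only $j=n+1$ contributes among the latter, and
\[qW=\lambda(\theta)^{-1}\gamma_v^{-1}+\eta(\beta)\,\mathfrak g\,\gamma_v^{2n+2}.\]
Here $\mathfrak g$ is a quadratic Gauss sum, up to a fixed sign. Since $-\theta^2$ is a norm, we have $\lambda(\theta)^{-2}=\eta(-1)q=\mathfrak g^2$. Hence $W\sim1\pm\gamma_v^{2n+3}$, and both signs occur for each $n\ge-1$. This gives (1)--(3). Finally, $\lambda(K_v^\times)$ is generated by $-1$ and $\mathfrak g$, and $\mathfrak g\equiv1\bmod2$. So $\mu_v=1$.
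\end{proof}

We now patch local choices of $\beta$.

\begin{lm}\label{patch}
Let $J\subset\cS$. There are a Fourier coefficient $f_J=\ba_\beta(a)$ and a finite set of places $\cT$ with the following properties.
\begin{enumerate}
\item $f_J\in e_J\Lambda^\times$.
\item For any distinct split places $v_1,\dots,v_m\notin\cT$, there is a Fourier coefficient which is $\sim f_J\prod_{i=1}^m(\Fr_{v_i}+\Fr_{v_i}^{-1})$.
\end{enumerate}
Moreover, $g_\lambda\equiv\prod_{v\in\cS}\gamma_v$ modulo squares.
\end{lm}

\begin{proof}
The cyclotomic $\Z_p$-extension of $F$ is totally real, hence linearly disjoint from $K$. So there is a good inert place $v_0$ such that $\Fr_{v_0}$ generates $\Gamma^+$. Let $\cT$ consist of $v_0$ and the finite places which are not good. Using Lemmas \ref{unram} and \ref{tame}, choose $\beta_v\in F_v^\times$ for $v\in\cT$ as follows.
\begin{itemize}
\item For $v\mid p$, let $\beta_v=1$.
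\item For $v\in J$, let $W_v(\beta_v)\sim e_v^-$. For $v\in\cS\smallsetminus J$, let $W_v(\beta_v)\sim e_v^+$.
\item For the remaining $v\ne v_0$, let $W_v(\beta_v,1)$ be a unit.
\item Let $\beta_{v_0}=\varpi_{v_0}^j$, where $j\in\{0,1\}$ is such that $\prod_{v\in\cT}\eta_v(\beta_v)=1$.
\end{itemize}
Given $m\geq0$ and $v_1,\dots,v_m$, put $\beta_{v_i}=\varpi_{v_i}$ for $1\le i\le m$, and $\cT'=\cT\cup\{v_1,\dots,v_m\}$. Apply weak approximation and Dirichlet's theorem on primes in narrow ray classes. We obtain a totally positive $\beta\in F$, as close as we wish to $\beta_v$ for $v\in\cT'$, whose ideal away from $\cT'$ is $\mathfrak l^{-1}$ for a single prime $\mathfrak l$. The product formula gives $\eta_{\mathfrak l}(\beta)=1$, so $\mathfrak l$ splits in $K$. Let $a_{\mathfrak l}=(\varpi_{\mathfrak l},1)$, and $a_v=1$ elsewhere. By \eqref{coeff} and Lemma \ref{unram}(1),
\[
\ba_\beta(a)\sim u_J\,(1-\gamma^2)^j\prod_{v\in J}e_v^-\prod_{v\in\cS\smallsetminus J}e_v^+\cdot\prod_{i=1}^m(\Fr_{v_i}+\Fr_{v_i}^{-1}).
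\]
Here $u_J\in\Lambda^\times$ and $j$ do not depend on $v_1,\dots,v_m$. We have used that $1-\Fr_{v_0}^2$ is a unit multiple of $1-\gamma^2$.

Let $f_J$ be the coefficient obtained for $m=0$. Then (2) holds. By \eqref{type}, $u_J$ is symmetric, so it has sign $+$ and trivial parity. Comparing signs gives $(-1)^{j+\#J}=\epsilon$, so $j=i_J$. This proves (1). Comparing parities gives the last assertion.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{lower}
We have $\cM\subset\{f\in\fI:f=\epsilon g_\lambda f^\iota\}$.
\end{prop}

\begin{proof}
Ideals of $\Lambda$ are closed. By Theorem \ref{reduction} and \eqref{type}, it is thus enough to show that each non-zero $\ba_\beta(a)$ lies in $\fI$. Write $\ba_\beta(a)=b\prod_{v\in\cS}W_v(\beta)$ with $b\in\Lambda$. By \eqref{type}, Lemma \ref{tame}(1) and the last assertion of Lemma \ref{patch}, $b$ is symmetric of trivial parity. If its sign is $-$, it is divisible by $1-\gamma^2$, by Lemma \ref{sym}. The signs of $b$ and of the $W_v(\beta)$ have product $\epsilon$. Expanding by Lemma \ref{tame}(2), we write $\ba_\beta(a)$ as a $\Lambda$-linear combination of monomials
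\[(1-\gamma^2)^i\prod_{v\in J}e_v^-\prod_{v\in\cS\smallsetminus J}e_v^+\qquad\text{with }i\ge0,\quad(-1)^{i+\#J}=\epsilon.\]
Each of these is a multiple of $e_J$.
\end{proof}

\subsection{Upper bound}
Let $\Lambda_0=\cW\ps{\gamma+\gamma^{-1}-2}$. It is fixed by $\iota$, and $\Lambda=\Lambda_0\oplus\gamma\Lambda_0$.

\begin{prop}\label{upper}
We have $\cM\supset\{f\in\fI:f=\epsilon g_\lambda f^\iota\}$.
\end{prop}

\begin{proof}
In Lemma \ref{patch}(2), the Fourier coefficient equals $cg\,f_J\prod_i(\Fr_{v_i}+\Fr_{v_i}^{-1})$ for some $c\in\cW^\times$ and $g\in\Gamma^+$. It has the same type as $f_J$, by \eqref{type}. Hence $g^2=1$, and so $g=1$. Therefore
\[f_J\prod_{i=1}^m(\Fr_{v_i}+\Fr_{v_i}^{-1})\in\cM.\]
By Chebotarev's theorem, we can let all the $\Fr_{v_i}$ tend to $\gamma$ through split places. As $\cM$ is closed, it contains $f_J(\gamma+\gamma^{-1})^m$ for all $m\ge0$. It thus contains $\cM'=\sum_Jf_J\Lambda_0$.

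The $f_J$ generate $\fI$. So any $f\in\fI$ can be written as $f'+\gamma f''$ with $f',f''\in\cM'$. Then $\epsilon g_\lambda f^\iota=f'+\gamma^{-1}f''$. If this equals $f$, then $f''=0$ and $f\in\cM'$.
\end{proof}

Propositions \ref{lower} and \ref{upper}, together with Lemma \ref{patch}(1), prove Theorem B.

\begin{proof}[Proof of Theorem A]
Since $p$ is odd, all $v\in\cS$ are inert, and $(1-\gamma^2)\Lambda=X\Lambda$. The ideal $I=\prod_{v\in\cS}(\pi_v,1-\gamma_v)$ is generated by the elements
\[b_J=\prod_{v\in J}(\gamma_v^{1/2}-\gamma_v^{-1/2})\prod_{v\in\cS\smallsetminus J}\pi_v,\qquad b_J^\iota=(-1)^{\#J}b_J,\]
while $\fI$ is generated by the $X^{i_J}b_J$. So $I$ and $\fI$ have the same $\epsilon$-eigenspace for $\iota$, namely $I^\epsilon=\sum_JX^{i_J}b_J\,\cW\ps{X^2}$. Theorem B now reads
\begin{equation}\label{odd}
g_\lambda^{-1/2}\cM=I^\epsilon.
\end{equation}

Let $\xi_n(f)$ denote the coefficient of $X^n$ in $f$, where $(-1)^n=\epsilon$. This form kills $I^{-\epsilon}$. Hence $\mu(L^{(n)})$ is the valuation of the ideal
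\[\xi_n(I^\epsilon)=\xi_n(I)=\sum_J\xi_n(b_J\Lambda).\]
For $b\in\Lambda$, the ideal $\xi_n(b\Lambda)$ is generated by $\xi_0(b),\dots,\xi_n(b)$. It is the smallest ideal $\mathfrak a\subset\cW$ with $b\in\mathfrak a\Lambda+X^{n+1}\Lambda$. This description is unchanged if $X$ is replaced by $S$ or if $b$ is multiplied by a unit. Since $\gamma_v^{1/2}-\gamma_v^{-1/2}$ is a unit multiple of $(1+S)^{p^{n_v}}-1$, the first formula follows.

For the second, note that $(1+S)^{p^{n_v}}-1$ is a unit multiple of $p^{n_v}S$ modulo $S^p$. So $c_n(J)=\sum_{v\in J}n_v$ when $\#J\le n<p$.
\end{proof}

\begin{proof}[Proof of Corollary C]
As $\epsilon=-1$, every element of $\fI=\Lambda\cM$ vanishes at $S=0$. Hence $\cM$ and $\fI$ have the same image under $f\mapsto\frac{df}{dS}(0)$, and this image is generated by the derivatives of the $e_J$. The value of $e_v^+$ at $S=0$ has valuation $\mu_v$, also for ramified $v$ by Lemma \ref{tame}. So the derivative of $e_\emptyset$ has valuation $v_p(2)+\mu_\lambda$, and that of $e_{\{v\}}$ has valuation $n_v+\mu_\lambda-\mu_v$. The other $e_J$ vanish to higher order.
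\end{proof}

\begin{remark}
The theorems do not extend to arbitrary infinite quotients of $\Gamma^-$. Let $K=\Q(i,\sqrt{65})$ and $p\equiv1\bmod4$. Let $\lambda$ be the base change to $K$ of the self-dual character attached to $y^2=x^3-25x$. This curve and its twist by $65$, which is $y^2=x^3-169x$, both have root number $-1$. So $\epsilon=+1$. Nevertheless $L|_{S=0}$ vanishes identically along the anticyclotomic $\Z_p$-extension coming from $\Q(i)$.
\end{remark}

\section{Independence of the derivatives and cyclotomic zeros}

In this section $p$ is odd. Let $n_0$ be the least integer such that
\[n_0\ge\sum_{v\in\cS}p^{n_v}\qquad\text{and}\qquad(-1)^{n_0}=\epsilon.\]
The sum is the number of primes above $\cS$ in the cyclotomic $\Z_p$-extension of $K$.

\begin{prop}\label{li}
The derivatives $L^{(n)}$ with $(-1)^n=\epsilon$ are linearly independent over $\cW$. Those with $n<n_0$ vanish modulo $\fm$, and those with $n\ge n_0$ remain linearly independent modulo $\fm$.
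\end{prop}

\begin{proof}
By \eqref{odd}, a relation $\sum a_nL^{(n)}=0$ holds if and only if $\sum a_n\xi_n$ vanishes on $I^\epsilon$. The same is true modulo $\fm$. Now $I^\epsilon$ contains $X^n\prod_{v\in\cS}\pi_v$ whenever $(-1)^n=\epsilon$, and its image in $k\ps X$ is $X^{n_0}k\ps{X^2}$.
\end{proof}

Suppose now that $\Gamma^\circ\simeq\Z_p$, as happens for $F=\Q$, or for $\Gamma^\circ=\Gamma_\fp^-$ with $F_\fp=\Q_p$. For a finite order character $\nu$ of $\Gamma^\circ$, the power series $\nu(L^\circ)$ in $S$ is the cyclotomic $p$-adic L-function of $\lambda\nu_0\nu$.

\begin{prop}
Let $r>0$ be sufficiently small. For all but finitely many $\nu$, the power series $\nu(L^\circ)$ has exactly $n_0$ zeros with $v_p(S)\ge r$, counted with multiplicity.
\end{prop}

\begin{proof}
Take $r$ with $n_0r<v_p(\fm)$. We have $\mu(L^{(n_0)})=0$. By Weierstrass preparation, it follows that for all but finitely many $\nu$,
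\[v_p(\nu(L^{(n_0)}))<\min\{r,\ v_p(\fm)-n_0r\}.\]
For such $\nu$, Proposition \ref{li} shows that $v_p(\nu(L^{(n)}))+nr$ attains its minimum only at $n=n_0$. Since $v_p(X)=v_p(S)$ on the open unit disc, the theory of Newton polygons gives the result.
\end{proof}

Thus, as the order of $\nu$ grows, exactly $n_0$ zeros stay in a fixed closed disc, and any others tend to the boundary.

\end{document}
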